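\documentclass[1p,preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\HH}{\hat{H}}
\newcommand{\T}{{\top}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\xib}{\bar{\xi}}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tp}{\mathrm{tp.}}

\begin{document}
\begin{frontmatter}

\title{Exact and Globally Solvable Renormalization Conditions in Nonequilibrium Thermo Field Dynamics for a General Bose--Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a homogeneous and stationary Bose--Einstein condensate without zero or unstable modes, the on-shell renormalization condition of Thermo Field Dynamics is known to give as many equations as the unperturbed Hamiltonian has parameters. We remove these restrictions for any finite number of modes and solve the condition without perturbation theory. It has a unique solution precisely until the determinant of the exact response matrix vanishes. For a weakly interacting coherent condensate this happens no later than the phase diffusion time, and the damping parameter then diverges. We therefore introduce a dressed condition, which has a unique solution for all times and yields the exact normal and anomalous distributions. For a large condensate the two conditions agree through one-loop order. With the second-order skeleton self-energy, the dressed condition gives closed transport equations that are globally solvable, conserve the particle number, and preserve positivity.
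\end{abstract}

\begin{keyword}
Thermo Field Dynamics \sep Nonequilibrium \sep Renormalization \sep Quantum transport equation \sep Zero mode \sep Cold atom
\end{keyword}
\end{frontmatter}

\section{Introduction}

When a continuous symmetry is spontaneously broken, the quasiparticles of a quantum field are defined relative to an order parameter. Out of equilibrium, the order parameter, the quasiparticles and their distribution all change together, and a field theory has to determine them at the same time. The Bose--Einstein condensate (BEC) of trapped atoms is a standard setting for this problem. Such a condensate is inhomogeneous, it can move or become unstable, and its Nambu--Goldstone (NG) mode is a discrete level that causes phase diffusion \cite{LY}.

The closed time path method treats nonequilibrium fields through equations for two-time functions \cite{KB}. Thermo Field Dynamics (TFD) \cite{AIP} introduces an unperturbed Hamiltonian $\HH_a$ with time-dependent parameters and fixes them by renormalization conditions. The quantum transport equation is one of these conditions.

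Chu and Umezawa \cite{CU} required the equal-time full propagator to be diagonal in the thermal index. Their condition was applied to a stationary BEC in Ref.~\cite{NSMOY} and to a time-dependent BEC in Ref.~\cite{NY11}, with the zero mode omitted and no damping parameter in $\HH_a$. A condition on the on-shell self-energy was proposed in Ref.~\cite{NY13} and extended to inhomogeneous systems with unbroken phase symmetry in Ref.~\cite{KNY}.

The most complete formulation for a BEC that we know is that of Oyama, Nakamura and Yamanaka \cite{ONY}. They found that the general $\HH_a$ has seven real parameters per mode, including a damping rate $\kappa$, and that the vanishing of the whole on-shell self-energy gives seven equations. They assumed a homogeneous, stationary condensate and real, nonzero Bogoliubov frequencies. They left open the treatment of a discrete NG mode and of dynamical instability, as well as the role of $\kappa$. Since the self-energy depends on the unknown parameters, the counting of equations also leaves open whether a solution exists.

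This study improves on Ref.~\cite{ONY} in three respects. First, we allow an arbitrary inhomogeneous and time-dependent condensate, with its zero mode and any unstable modes, and solve the on-shell condition exactly (Result~\ref{r:os}). Second, we prove that this solution has a finite lifetime in a weakly interacting trapped gas (Result~\ref{r:break}). Third, we give a condition that determines every parameter uniquely for all times (Result~\ref{r:dr}). It agrees with the on-shell condition through one-loop order (Result~\ref{r:mf}) and remains globally solvable after truncation of the self-energy (Result~\ref{r:closed}). Ideas taken from outside TFD are credited where they are used.

Throughout, the field has a finite but arbitrary number $M$ of modes, and the state at the initial time $t=0$ is Gaussian. We set $\hbar=1$.

Section~\ref{s:rev} recalls TFD, and Sec.~\ref{s:form} gives the general $\HH_a$ for $M$ modes. The model is specified in Sec.~\ref{s:model}, and its self-energy is constructed in Sec.~\ref{s:se}. Sections~\ref{s:os} and \ref{s:dr} treat the on-shell and dressed conditions, respectively. Section~\ref{s:con} is a summary.

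\section{Review of Thermo Field Dynamics formulation}\label{s:rev}

We use the $\alpha=1$ representation in its superoperator form \cite{NY13}. The doubled operators act on a density matrix as $a_j:\rho\mapsto a_j\rho$ and $\tilde a_j:\rho\mapsto\rho a_j^\dagger$, for $j=1,\dots,M$. The ket $|0\rangle$ is the initial density matrix, and the bra $\langle0|$ is the trace. Tilde conjugation is antilinear, keeps the order of factors, and exchanges $a_j$ and $\tilde a_j$. The generator $\HH=H-\tilde H$ is split as $\HH_a+\HH_I$. The unperturbed part is at most quadratic and obeys
\begin{equation}\label{cond}
(\HH_a)^\sim=-\HH_a\,,\qquad \langle0|\HH_a=0\,.
\end{equation}
The Heisenberg and interaction pictures coincide at $t=0$.

Real variables simplify the calculation. Let $a_j=(q_j+ip_j)/\sqrt2$, and collect the $q_j$ and $p_j$ in a column $x$. Then
\begin{equation}
\begin{pmatrix}a\\a^\dagger\end{pmatrix}=\Omega x\,,\quad
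\Omega=\frac1{\sqrt2}\begin{pmatrix}I&iI\\I&-iI\end{pmatrix},\quad
[x,x^\T]=iJ\,,\quad J=\begin{pmatrix}O&I\\-I&O\end{pmatrix},
\end{equation}
where $[u,w^\T]$ denotes the matrix with elements $[u_i,w_j]$. We make the usual Keldysh rotation,
\begin{equation}
X=\tfrac12(x+\tilde x)\,,\qquad Y=-iJ(x-\tilde x)\,.
\end{equation}
Both operators are tilde invariant, and
\begin{equation}
[X,Y^\T]=I\,,\qquad [X,X^\T]=[Y,Y^\T]=O\,,\qquad \langle0|Y=0\,.
\end{equation}
On a Wigner function, $X$ is multiplication by the phase-space point and $Y$ is $-\nabla$. A Gaussian state with mean $\zeta_0$ and symmetrized covariance $C_0$ therefore satisfies
\begin{equation}\label{gauss}
(X-\zeta_0-C_0Y)|0\rangle=0\,.
\end{equation}

\section{$4M\times4M$ formulation}\label{s:form}

\subsection{General form of $\HH_a$}

Write $-i\HH_a$ with every $Y$ to the left of every $X$. The first condition in Eq.~\eqref{cond} says that the coefficients are real. The second says that the terms without $Y$ have zero average in every state, so that they vanish. The general solution is thus
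\begin{equation}\label{Ha}
-i\HH_a=Y^\T(b+AX)+\tfrac12Y^\T DY\,,
\end{equation}
with a real vector $b(t)$, a real matrix $A(t)$, and a real symmetric matrix $D(t)$. We take them to be continuous in $t$. The bilinear part has $4M^2+M(2M+1)$ parameters, which is seven for $M=1$, and $b$ adds $2M$ more.

\subsection{$4M\times4M$ transformation}

In the interaction picture, Eq.~\eqref{Ha} gives $\dot X=b+AX+DY$ and $\dot Y=-A^\T Y$. Define $\zeta$, $U$ and $C$ by
\begin{equation}\label{par}
\dot\zeta=b+A\zeta\,,\qquad \dot U=AU\,,\qquad \dot C=AC+CA^\T+D\,,
\end{equation}
with initial values $\zeta_0$, $I$ and $C_0$. Direct differentiation shows that
\begin{equation}\label{xi}
\xi=U^{-1}(X-\zeta-CY)\,,\qquad \xib=U^\T Y
\end{equation}
are independent of time. They satisfy $[\xi,\xib^\T]=I$, $\xi|0\rangle=0$ and $\langle0|\xib=0$, and the other commutators vanish. We may regard $(\dot\zeta,A,\dot C)$ as the parameters in place of $(b,A,D)$.

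The Bogoliubov--de Gennes (BdG) matrix $T$, the distributions $N$, and the time-dependent complete set $W$ \cite{MS} of Ref.~\cite{ONY} are
\begin{gather}
T=i\Omega A\Omega^\dagger\,,\qquad
N=\begin{pmatrix}n&m\\m^*&n^*\end{pmatrix}=\Omega C\Omega^\dagger-\tfrac12 I\,,\notag\\
W^{-1}(t)=\Omega U(t)\Omega^\dagger W^{-1}(0)\,.
\end{gather}
The upper and lower halves of the $\xi$-quartet of that paper are $W(0)\Omega\xi$ and $W(0)^{\dagger,-1}\Omega\xib$. We define $\kappa=-\tr A/2M$, which is its damping parameter when $M=1$.

The eigenvalue problem of $T$ enters Ref.~\cite{ONY} only through the constant matrix $W(0)$. A constant invertible matrix has no effect on the vanishing of a self-energy. Equation~\eqref{xi} therefore applies without change when $T$ has complex eigenvalues or Jordan blocks.

\section{Model of quantum field theory}\label{s:model}

We consider the Hermitian Hamiltonian
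\begin{equation}\label{H}
H=\sum_{ij}\epsilon_{ij}(t)\,a_i^\dagger a_j+\frac12\sum_{ijkl}V_{ijkl}(t)\,a_i^\dagger a_j^\dagger a_ka_l
\end{equation}
with continuous coefficients. It covers any trap and any two-body interaction under a mode cutoff, as well as the Bose--Hubbard model. Its Weyl symbol $h(z,t)$ is a real quartic polynomial, and the Heisenberg equation is $\dot x=J\nabla h(x)$ in Weyl order. Derivatives of $h$ at $z=\zeta(t)$ are written $h_i$, $h_{ij}$, and so on, and repeated indices are summed. The phase symmetry reads
\begin{equation}\label{U1}
z^\T J\nabla h(z,t)=0\,.
\end{equation}

The number operator $\Nc=(x^\T x-M)/2$ is conserved and has finite-dimensional eigenspaces. The Heisenberg operator $x(t)$ changes $\Nc$ by one and is bounded by a multiple of $(\Nc+1)^{1/2}$. All moments of $\Nc$ are finite in a Gaussian state. Hence the correlation functions used below exist for all times, are continuous, and may be differentiated by means of the Heisenberg equation.

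The order parameter is always fixed by $\langle0|\xi_H|0\rangle=0$, that is, by $\zeta=\av{x(t)}$. Here $\xi_H$ is Eq.~\eqref{xi} with Heisenberg operators on the right. For $\vp=x-\zeta$ we define real matrices $F$ and $R$ by
\begin{equation}
\Gamma(t,s)=\av{\vp(t)\vp(s)^\T}=F(t,s)+\tfrac i2R(t,s)J\,.
\end{equation}
Thus $F$ is the symmetrized correlation function, $R$ is the response matrix, and $R(t,t)=I$. Number conservation reads
\begin{equation}\label{sigma}
|\zeta(t)|^2+\tr F(t,t)=\sigma\,,\qquad \sigma=2\av{\Nc}+M\,.
\end{equation}

\section{Nonperturbative self-energy}\label{s:se}

We construct the self-energy from Volterra equations, as Cornean, Moldoveanu and Pillet did for fermions \cite{CMP}. Separate the Hartree--Fock--Bogoliubov part of the Heisenberg equation,
\begin{equation}\label{A0}
\dot\vp=A_0\vp+r\,,\qquad (A_0)_{mj}=J_{mi}\bigl[h_{ij}+\tfrac12h_{ijkl}F_{kl}(t,t)\bigr]\,.
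\end{equation}
Since $A_0=J\av{\nabla^2h}$, we have $A_0J+JA_0^\T=O$, and $\av{[r,\vp^\T]}$ vanishes at equal times. Define $P$ and $Q$ by
\begin{equation}
\av{[r(t),\vp(s)^\T]}=iP(t,s)J\,,\qquad \av{[r(t),r(s)^\T]}=iQ(t,s)J\,,
\end{equation}
and put $P^\sharp(t,s)=JP(s,t)^\T J^{-1}$. Equation~\eqref{A0} gives $P(t,t)=O$ and
\begin{equation}\label{PQ}
\partial_tR=A_0(t)R+P\,,\quad \partial_sR=-RA_0(s)+P^\sharp\,,\quad \partial_sP=-PA_0(s)+Q\,.
\end{equation}
Let $K$ be the unique continuous solution, for $s\le t$, of
\begin{equation}\label{K}
K(t,s)=-Q(t,s)+\int_s^t\!ds'\,K(t,s')P^\sharp(s',s)\,.
\end{equation}
By Eq.~\eqref{PQ}, the matrix $E=P(t,s)-\int_s^tds'\,K(t,s')R(s',s)$ obeys $\partial_sE=-EA_0(s)$ and vanishes at $s=t$. Hence $E=O$, and
\begin{equation}\label{R}
\partial_tR(t,s)=A_0(t)R(t,s)+\int_s^t\!ds'\,K(t,s')R(s',s)\,,\qquad R(s,s)=I\,.
\end{equation}

Next define $\eta(t)=r(t)-\int_0^tds\,K(t,s)\vp(s)$. Variation of constants gives
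\begin{equation}
\vp(t)=R(t,0)\vp(0)+\int_0^t\!ds\,R(t,s)\eta(s)\,.
\end{equation}
The relation $E=O$ at $s=0$ says that $\av{[\eta(t),\vp(0)^\T]}=O$. Equation~\eqref{gauss} expresses the averaged anticommutator with $\vp(0)$ linearly through the averaged commutator, so that it vanishes too. With $\Pi(t,s)=\av{\eta(t)\eta(s)^\T}$ and $\Gamma_0=C_0+iJ/2$, we obtain
\begin{equation}\label{Gam}
\Gamma(t,s)=R(t,0)\Gamma_0R(s,0)^\T+\int_0^t\!ds_1\!\int_0^s\!ds_2\,R(t,s_1)\Pi(s_1,s_2)R(s,s_2)^\T .
\end{equation}
Put $\Lambda=\re\Pi$, and let ``$\tp$'' denote the transpose of the preceding bracket. Differentiating the real part of Eq.~\eqref{Gam} yields
\begin{equation}\label{Ft}
\frac{d}{dt}F(t,t)=\Bigl\{A_0F(t,t)+\int_0^t\!ds\,\bigl[K(t,s)F(s,t)+\Lambda(t,s)R(t,s)^\T\bigr]\Bigr\}+\tp
\end{equation}
The functions $A_0$, $K$ and $\Lambda$ do not depend on the choice of $\HH_a$.

We need one identity. The Neumann series of Eq.~\eqref{R} also solves the adjoint equation
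\[
\partial_sR(t,s)=-R(t,s)A_0(s)-\int_s^t\!ds'\,R(t,s')K(s',s)\,.
\]
For any continuously differentiable matrix $Z$, integrate $\partial_{s'}[R(t,s')Z(s')R(s,s')^\T]$ from $0$ to $\min(t,s)$. This gives
\begin{multline}\label{id}
\theta(t-s)R(t,s)Z(s)+\theta(s-t)Z(t)R(s,t)^\T\\
=R(t,0)Z(0)R(s,0)^\T+\int_0^t\!ds_1\!\int_0^s\!ds_2\,R(t,s_1)\Dc_Z(s_1,s_2)R(s,s_2)^\T,
\end{multline}
where
\begin{multline}
\Dc_Z(t,s)=(\dot Z-A_0Z-ZA_0^\T)\,\delta(t-s)\\
-\theta(t-s)K(t,s)Z(s)-\theta(s-t)Z(t)K(s,t)^\T .
\end{multline}

We now pass to the $\xi$-operators. The time-ordered connected functions of $XY^\T$, $XX^\T$ and $YY^\T$ are $\theta(t-s)R$, $F$ and $O$. The full propagators of $\xi_H\xib_H^\T$ and $\xi_H\xi_H^\T$ are therefore
\begin{align}
g^R&=\theta(t-s)\,U(t)^{-1}R(t,s)U(s)\,,\\
g^K&=U(t)^{-1}\bigl[F(t,s)-\theta(t-s)R(t,s)C(s)\notag\\
&\hspace{8em}-\theta(s-t)C(t)R(s,t)^\T\bigr]U(s)^{-\T}.
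\end{align}
Their unperturbed values are $d^R=\theta(t-s)I$ and $O$. The Dyson equations are $g^R=d^R+d^RS^Rg^R$ and $g^K=g^RS^Kg^A$, where products are time convolutions and $g^A(t,s)=g^R(s,t)^\T$. Equations~\eqref{R}, \eqref{Gam} and \eqref{id} with $Z=C$ show that they hold with
\begin{align}
S^R(t,s)&=U(t)^{-1}\bigl[(A_0-A)\delta(t-s)+\theta(t-s)K(t,s)\bigr]U(s)\,,\label{SR}\\
S^K(t,s)&=U(t)^{-1}\bigl[\Lambda(t,s)-\Dc_C(t,s)\bigr]U(s)^{-\T}.\label{SK}
\end{align}
Up to constant invertible factors, these are the upper two blocks of the self-energy of Ref.~\cite{ONY}, with all loops and counter terms included. The lower blocks are zero and the transpose of $S^R$.

\section{On-shell renormalization condition}\label{s:os}

\subsection{Exact solution}

For $S=S_{\rm loc}(t)\delta(t-s)+S_{\rm reg}(t,s)$, the condition of Ref.~\cite{ONY}, with the initial time moved from $-\infty$ to $0$, is
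\begin{equation}\label{os}
\bar S(t)\equiv S_{\rm loc}(t)+\int_0^t\!ds\,\bigl[S_{\rm reg}(t,s)+S_{\rm reg}(s,t)\bigr]=0\,.
\end{equation}
Write $U(t,s)=U(t)U(s)^{-1}$. Inserting Eqs.~\eqref{SR} and \eqref{SK}, we find
\begin{align}
A&=A_0+\int_0^t\!ds\,K(t,s)U(s,t)\,,\label{osA}\\
\dot C&=\Bigl\{A_0C+\int_0^t\!ds\,\bigl[K(t,s)C(s)+\Lambda(t,s)\bigr]U(t,s)^\T\Bigr\}+\tp\label{osC}
\end{align}
The second equation has the form of the generalized Kadanoff--Baym ansatz \cite{LSV}.

Equation~\eqref{osA} is nonlinear in $A$. Multiplication by $U(t)$, however, turns it into
\begin{equation}
\dot U=A_0U+\int_0^t\!ds\,K(t,s)U(s)\,,\qquad U(0)=I\,,
\end{equation}
which is Eq.~\eqref{R} at $s=0$. Uniqueness for linear Volterra equations forces $U(t)=R(t,0)$. Since $\det U=\exp\int_0^t\tr A$ never vanishes for continuous $A$, no solution reaches
\begin{equation}
t_*=\inf\{t>0:\det R(t,0)=0\}\in(0,\infty]\,.
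\end{equation}
Conversely, for $t<t_*$ the matrix $\dot R(t,0)R(t,0)^{-1}$ solves Eq.~\eqref{osA}. Equation~\eqref{osC} is then a linear Volterra equation with continuous coefficients and has a unique symmetric solution.

To locate the NG mode, suppose that $m(0)=0$, which includes displaced thermal states of the free gas. We have $\av{[x(t),\Nc]}=iJ\zeta(t)$. On the other hand, $\Nc=\zeta_0^\T\vp(0)+\vp(0)^\T\vp(0)/2+\mathrm{const}$, and the quadratic term commutes with the initial state. The same average therefore equals $iR(t,0)J\zeta_0$.

\begin{result}\label{r:os}
For every Hamiltonian \eqref{H} and every Gaussian initial state, the on-shell condition has a solution on $[0,t_1]$ if and only if $t_1<t_*$. The solution is unique. It is given by Eq.~\eqref{osC} and
\begin{equation}\label{sol}
A(t)=\dot R(t,0)R(t,0)^{-1}\,,\qquad \exp\Bigl[-2M\!\int_0^t\!ds\,\kappa(s)\Bigr]=\det R(t,0)\,.
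\end{equation}
If $m(0)=0$, the NG mode $y_0=J\zeta$ solves the renormalized BdG equation $\dot y_0=Ay_0$ exactly.
\end{result}

Thus $\kappa$ is the rate at which the exact response contracts phase-space volume. It enters the transport equation only through the memory factor $U(t,s)$, and its integral diverges at $t_*$ when $t_*$ is finite. Time-local generators built in this way, and their singularities, are familiar for open systems \cite{Yang,Liu}. Equation~\eqref{sol} shows that the on-shell condition selects such a generator for a closed interacting BEC.

\subsection{Breakdown caused by phase diffusion}

We next show that $t_*$ is finite even at weak coupling. Let $H=H_0+gV$ be time independent, with $g>0$, $H_0=\sum_j\epsilon_ja_j^\dagger a_j$, and $V$ the quartic term of Eq.~\eqref{H}. Assume that $\epsilon_1<\epsilon_j$ for $j\ge2$ and that $v=V_{1111}\ne0$. The latter always holds for a contact interaction. The initial state is the coherent state of mode $1$ with amplitude $\alpha$, where $n_c=|\alpha|^2>1/4$.

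Put $t=\tau/g$ and $\mathcal U_g=e^{iH_0t}e^{-iHt}$, so that $i\partial_\tau\mathcal U_g=e^{iH_0t}Ve^{-iH_0t}\mathcal U_g$. On each eigenspace of $\Nc$ the generator is a finite trigonometric sum in $t$. Its mean is the part $\bar V$ of $V$ that commutes with $H_0$. One integration by parts gives $\mathcal U_g\to e^{-i\bar V\tau}$ as $g\to0$, uniformly for bounded $\tau$. The free motion multiplies $R$ by a rotation of determinant one. Dominated convergence in the sum over $\Nc$ then gives
\begin{equation}\label{lim}
\det R(\tau/g,0)\longrightarrow\det\bar R(\tau)
\end{equation}
uniformly for bounded $\tau$, where $\bar R$ is the response matrix for the Hamiltonian $\bar V$.

The operator $H_{\rm ex}=H_0-\epsilon_1\Nc$ commutes with $\bar V$ and annihilates the initial state. Hence $\av{[a_j(\tau),a_k^\dagger]}=0$ unless $\epsilon_j=\epsilon_k$, and $\av{[a_j(\tau),a_k]}=0$ unless $j=k=1$. It follows that
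\begin{equation}
\det\bar R=d(\tau)\,|\det B(\tau)|^2\,,\qquad B_{jk}=\av{a_j(\tau)a_k^\dagger}\quad(j,k\ge2)\,,
\end{equation}
where $d$ is the determinant of the block of mode $1$.

On the kernel of $H_{\rm ex}$ we have $\bar V=va_1^{\dagger2}a_1^2/2$. Therefore $\av{a_1(\tau)}=\alpha e^{n_cw}$ with $w=e^{-iv\tau}-1$. The block of mode $1$ is the Jacobian of this function of $\alpha$ and $\alpha^*$, so that
\begin{equation}\label{d}
d=|e^{n_cw}|^2\bigl(|1+n_cw|^2-|n_cw|^2\bigr)=|e^{n_cw}|^2\bigl[1-2n_c(1-\cos v\tau)\bigr]\,.
\end{equation}
This function first vanishes, and changes sign, at
\begin{equation}
\tau_*=\frac1{|v|}\arccos\Bigl(1-\frac1{2n_c}\Bigr)\,.
\end{equation}

For the other factor, let $|\ell\rangle$ have $\ell$ particles in mode $1$, and let $p_\ell$ be the Poisson weights. Then
\begin{equation}
B_{jk}=\sum_\ell p_\ell\,\langle\ell|a_j\,e^{-i[\bar V-v\ell(\ell-1)/2]\tau}a_k^\dagger|\ell\rangle\,.
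\end{equation}
The exponential acts in the subspace with $\Nc=\ell+1$ and $H_{\rm ex}=\epsilon_k-\epsilon_1$. There the number of particles outside mode $1$ is bounded independently of $\ell$. Apart from the $V_{1111}$ term, each term of $\bar V$ contains at most two operators of mode $1$. The operator in square brackets thus has norm at most $c(\ell+1)$, and $B$ is an entire function of $\tau$. Since $B(0)=I$, the zeros of $\det B$ are isolated. Consequently $\det\bar R<0$ at points arbitrarily close to $\tau_*$ from above. At each such $\tau$, Eq.~\eqref{lim} and the intermediate value theorem give $t_*<\tau/g$ for small $g$.

Suppose in addition that no excitation energy $\epsilon_k-\epsilon_1$ $(k\ge2)$ is a sum of two excitation energies. The operator in square brackets then acts on the states $a_k^\dagger|\ell\rangle$ as $\ell\mathcal V$, with a fixed Hermitian matrix $\mathcal V$. Hence $B=\exp[n_c(e^{-i\mathcal V\tau}-I)]$ is invertible, and $\det\bar R>0$ for $0\le\tau<\tau_*$.

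\begin{result}\label{r:break}
For every trap and interaction satisfying the assumptions of this subsection, $\limsup_{g\to0}gt_*\le\tau_*$. Under the additional nonresonance assumption, $\lim_{g\to0}gt_*=\tau_*$.
\end{result}

For large $n_c$, $\tau_*/g\simeq1/(g|v|\sqrt{n_c})$ is the phase diffusion time \cite{LY}. For $M=1$, Eq.~\eqref{d} is exact at every $g$, and $\kappa\simeq1/[2(t_*-t)]$ near $t_*$. Once the zero mode is kept, equality of the numbers of equations and parameters does not guarantee a solution at all times.

\section{Dressed renormalization condition}\label{s:dr}

\subsection{Global solution}

The singularity comes from the inverse of $U$ in Eq.~\eqref{osA}. We avoid it by integrating the self-energy against full propagators. In terms of $X$ and $Y$, the self-energies relative to $\HH_a$ are $\Sigma^R=(A_0-A)\delta+\theta K$ and $\Sigma^K=\Lambda-D\delta$. We require that the equal-time convolution of $\Sigma^R$ with $F$ vanish. We require the same, after symmetrization, for the convolution of $\Sigma^K$ with the advanced propagator. Explicitly,
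\begin{align}
(A-A_0)F(t,t)&=\int_0^t\!ds\,K(t,s)F(s,t)\,,\label{drA}\\
D&=\Bigl\{\int_0^t\!ds\,\Lambda(t,s)R(t,s)^\T\Bigr\}+\tp\label{drD}
\end{align}
We call these $4M^2+M(2M+1)$ equations the dressed condition.

Their solvability follows from the uncertainty relation. The inequality $F(t,t)+iJ/2\ge0$ implies $(u^\T Fu)(u'^\T Fu')\ge(u^\T Ju')^2/4$ for real vectors $u$ and $u'$. Taking $u'=J^\T u$ and using Eq.~\eqref{sigma}, we get
\begin{equation}\label{unc}
\|F(t,t)^{-1}\|\le4\|F(t,t)\|\le4\sigma\,.
\end{equation}
Equation~\eqref{drA} thus fixes $A$ at every time. The Schwarz inequality also gives $\|F(s,t)\|\le\sigma$. Under Eqs.~\eqref{drA} and \eqref{drD}, Eq.~\eqref{Ft} becomes $\dot F=AF+FA^\T+D$ for $F=F(t,t)$. This is the equation of $C$ in Eq.~\eqref{par}, with the same initial value.

\begin{result}\label{r:dr}
For every Hamiltonian \eqref{H} and every Gaussian initial state, the dressed condition determines $\HH_a$ uniquely for all $t\ge0$, and
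\begin{equation}
\|A-A_0\|\le4\sigma^2\int_0^t\!ds\,\|K(t,s)\|\,,\qquad C(t)=F(t,t)\,.
\end{equation}
The unperturbed $\zeta$, $n$ and $m$ are the exact Heisenberg averages. In particular, they conserve the total number and obey the uncertainty relation.
\end{result}

The equality $C=F(t,t)$ is $g^K(t,t)=O$, the matrix form of the Chu--Umezawa condition \cite{CU}. That condition alone leaves $A$ undetermined. The new element is Eq.~\eqref{drA}, which fixes all of $A$, including its dissipative part. It is the normal equation for minimizing the mean square of
\[
\int_0^t\!ds\,K(t,s)\vp(s)-(A-A_0)\vp(t)\,,
\]
so it is a least-squares projection of the memory force in the spirit of Mori \cite{Mori}.

The NG mode can also be kept exact on any interval where $\zeta\ne0$. Minimization under the constraint $\dot y_0=A'y_0$ gives
\begin{equation}
A'=A+(\dot y_0-Ay_0)\,\frac{y_0^\T C^{-1}}{y_0^\T C^{-1}y_0}\,,
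\end{equation}
and the choice $D'=\dot C-A'C-CA'^\T$ leaves the distributions unchanged.

\subsection{Comparison with the on-shell condition}

We compare the two conditions for a large condensate. Replace $V_{ijkl}$ by $V_{ijkl}/n_c$ and put $\zeta_0=\sqrt{n_c}\,z_0$. We keep $z_0$ and $C_0$ fixed and assume that $\epsilon_{ij}$ and $V_{ijkl}$ are bounded uniformly in time. No stability assumption is made. Below, $c$ denotes constants independent of $t$ and $n_c$. The symbol $\Oc(n_c^{-k})$ denotes a quantity bounded by $ce^{ct}n_c^{-k}$ when its time arguments lie in $[0,t]$. Equation~\eqref{sigma} gives $|\zeta|\le c\sqrt{n_c}$ and $\|A_0\|\le c$.

We first need a moment bound of the type proved by Rodnianski and Schlein \cite{RS}. For finitely many modes the proof is short. Let $\dot z=J\nabla h(z)$ with $z(0)=\zeta_0$, so that $|z|$ is constant by Eq.~\eqref{U1}. Put $\chi=x-z(t)$ and $\mathcal M=\chi^\T\chi$. Represent the initial state by a vector $\psi$ in a purification, and split it as $\psi_<+\psi_>$ according to whether $\Nc\le(|z_0|^2+1)n_c$ or not. The dynamics preserves this splitting.

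The sixth moment of $\Nc-|\zeta_0|^2/2$ in the initial state is at most $cn_c^3$. Markov's inequality therefore gives $\|(\Nc+n_c)^{3/2}\psi_>\|\le c$. Since $\mathcal M^3\le c(\Nc+n_c)^3$, the average of $\mathcal M^3$ in $\psi_>$ is bounded for all times. Its average in $\psi_<$ is then bounded at $t=0$.

For the evolution of $\psi_<$, expand $H$ in powers of $\chi$. The linear term cancels the explicit time derivative of $\mathcal M^3$, and the quartic term commutes with $\mathcal M$. The commutator of $\mathcal M^3$ with the quadratic term has degree six in $\chi$ and bounded coefficients. Its commutator with the cubic term has degree seven and coefficients at most $cn_c^{-1/2}$. On $\psi_<$, and on the vectors obtained from it by three factors of $\chi$, one further factor of $\chi$ has norm at most $c\sqrt{n_c}$. Both averages are thus bounded by $c\av{\mathcal M^3}$. Gronwall's inequality gives $\av{\mathcal M^3}=\Oc(1)$, and hence $\av{(\vp^\T\vp)^3}=\Oc(1)$.

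By Eq.~\eqref{A0}, $r$ is a cubic polynomial in $\vp$ with coefficients $\Oc(n_c^{-1/2})$. Therefore $\av{r^\T r}$ and $Q$ are $\Oc(n_c^{-1})$, and so is $P$ by Eq.~\eqref{PQ}. From now on let $n_c$ be large and $t\le c'\ln n_c$. We take $c'>0$ so small that the finitely many $\Oc(n_c^{-1})$ quantities appearing below are small. Equation~\eqref{K} and the definition of $\eta$ then give $K,\Lambda=\Oc(n_c^{-1})$.

Let $U_0(t,s)$ be the propagator generated by $A_0$, which is $\Oc(1)$ in both time directions. Equations~\eqref{PQ} and \eqref{Gam} give
\begin{align}
R(t,s)&=U_0(t,s)+\Oc(n_c^{-1})\,,\notag\\
F(t,s)&=U_0(t,0)C_0U_0(s,0)^\T+\Oc(n_c^{-1})\,.
\end{align}
In particular $R(t,0)$ is invertible, and so $t<t_*$. Equation~\eqref{unc} gives $F(t,t)^{-1}=\Oc(1)$. With the on-shell $U$ of Result~\ref{r:os}, the three differences
\begin{gather*}
F(s,t)F(t,t)^{-1}-U(s,t)\,,\qquad R(t,s)-U(t,s)\,,\\
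F(s,t)-F(s,s)U(t,s)^\T
\end{gather*}
are therefore $\Oc(n_c^{-1})$. The first shows that Eqs.~\eqref{osA} and \eqref{drA} give values of $A$ differing by $\Oc(n_c^{-2})$. The other two, with Eq.~\eqref{Ft}, show that $F(t,t)$ solves Eq.~\eqref{osC} up to a residual $\Oc(n_c^{-2})$. That equation is linear, with bounded $A_0$ and a small memory kernel, so Gronwall's inequality gives the same order for the difference of the solutions.

\begin{result}\label{r:mf}
In the scaling of this subsection there are $c,c'>0$ such that, for $n_c\ge c$, we have $t_*>c'\ln n_c$. For $t\le c'\ln n_c$, the on-shell and dressed solutions obey
\begin{equation}
\|A^{\rm os}-A^{\rm dr}\|+\|C^{\rm os}-C^{\rm dr}\|\le\frac{ce^{ct}}{n_c^2}\,.
\end{equation}
\end{result}

The one-loop self-energy is of order $1/n_c$. The dressed condition thus changes nothing at the order calculated in Ref.~\cite{ONY}. Since $C^{\rm dr}$ is exact, Result~\ref{r:mf} also bounds the error of the on-shell distributions, including for unstable condensates. Rigorous estimates for Boltzmann corrections around a BEC have been obtained by other methods in Ref.~\cite{CH}.

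\subsection{Closed transport equations}

A practical calculation requires a truncated self-energy. We use the second-order skeleton approximation \cite{Rey,Gas}. With $\Gamma=\Gamma(t,s)$, it reads
\begin{gather}
\Theta_{ii'}=\tfrac12h_{ijk}(t)\Gamma_{jj'}\Gamma_{kk'}h_{i'j'k'}(s)+\tfrac16h_{ijkl}(t)\Gamma_{jj'}\Gamma_{kk'}\Gamma_{ll'}h_{i'j'k'l'}(s)\,,\notag\\
\Pi=J\Theta J^\T\,,\qquad \Lambda=\re\Pi\,,\qquad K=2(\im\Pi)J\,.\label{2B}
\end{gather}
The first term of $\Theta$ is the one-loop diagram of Ref.~\cite{ONY} with full lines. The order parameter obeys
\begin{align}
\dot\zeta_m&=J_{mi}\bigl[h_i+\tfrac12h_{ijk}F_{jk}(t,t)+\tfrac16h_{ijkl}\mu_{jkl}\bigr]\,,\label{zeta}\\
\mu_{jkl}&=2\im\int_0^t\!ds\,\Gamma_{jj'}\Gamma_{kk'}\Gamma_{ll'}h_{j'k'l'}(s)\,.\notag
\end{align}
Here $F=\re\Gamma$, $A_0$ is given by Eq.~\eqref{A0}, and $R$ is defined by Eq.~\eqref{R}. Equations~\eqref{Gam} and \eqref{zeta} then close for $\zeta$ and a continuous kernel $\Gamma(t,s)=\Gamma(s,t)^\dagger$. The equations and their number conservation are known \cite{Gas}. Positivity of such self-energies has been studied for fermions in Ref.~\cite{SPUL}. We combine the two properties to prove global solvability.

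First, any solution preserves the commutation relation. Equation~\eqref{2B} and $A_0J+JA_0^\T=O$ give $\Dc_J=2\im\Pi$. Comparing Eq.~\eqref{id} for $Z=J$ with Eq.~\eqref{Gam}, we find
\begin{equation}\label{ccr}
2\im\Gamma(t,s)=R(t,s)J\qquad(t\ge s)\,.
\end{equation}

Second, any solution conserves the number. By Eq.~\eqref{ccr}, the integrand of Eq.~\eqref{Ft} is $2\im(J\Theta\Gamma^\T)$. Writing $F=F(t,t)$, we obtain
\begin{align}
\frac12\frac d{dt}\bigl(|\zeta|^2+\tr F\bigr)=J_{mi}\Bigl\{&\zeta_mh_i+\bigl[\tfrac12\zeta_mh_{ijk}F_{jk}+h_{ij}F_{mj}\bigr]\notag\\
&+\bigl[\tfrac16\zeta_mh_{ijkl}\mu_{jkl}+\tfrac12h_{ijk}\mu_{mjk}\bigr]\notag\\
&+h_{ijkl}\bigl[\tfrac12F_{mj}F_{kl}+\tfrac16\nu_{mjkl}\bigr]\Bigr\}\,.
\end{align}
The totally symmetric tensor $\nu$ is defined like $\mu$, with four factors of $\Gamma$ and the fourth derivative of $h$. In the last line, $F_{mj}F_{kl}$ may be replaced by its total symmetrization. Now expand Eq.~\eqref{U1} about $z=\zeta$. The four groups above are its terms of degree $0$, $2$, $3$ and $4$, contracted with symmetric tensors. Each group therefore vanishes, and Eq.~\eqref{sigma} holds.

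Third, regard the right sides of Eq.~\eqref{Gam} and of the integrated Eq.~\eqref{zeta} as a map $\Phi$ acting on pairs $f=(\zeta,\Gamma)$. If $\Gamma$ is a positive semidefinite kernel, so are its tensor powers, by the Schur product theorem. Then $\Pi$ is positive semidefinite, and so is the right side of Eq.~\eqref{Gam}, because $\Gamma_0\ge0$ and $R$ is real. Thus $\Phi$ preserves positivity.

Fix $t_1<\infty$, and let $\|\cdot\|_t$ be the supremum norm over time arguments in $[0,t]$. The nonlinearities are polynomial, and $R$ solves a linear Volterra equation. On each bounded set and for $t\le t_1$, the images under $\Phi$ are therefore uniformly Lipschitz in time, and
\begin{equation}\label{lip}
\|\Phi f_1-\Phi f_2\|_t\le c\int_0^t\!ds\,\|f_1-f_2\|_s\,.
\end{equation}

Suppose that a positive solution exists on $[0,t_0]$ with $0\le t_0<t_1$. Equation~\eqref{sigma} and the Schwarz inequality bound it by $\sigma$. Consider its continuous positive extensions to $[0,t_0+\Delta]$ that are bounded by $2\sigma$. They form a closed set, which contains the extension obtained by freezing the time arguments at $t_0$. By the two estimates above, $\Phi$ maps this set contractively into itself for some $\Delta>0$ independent of $t_0$. The fixed point is a positive solution and is again bounded by $\sigma$. Finitely many steps reach $t_1$, and Eq.~\eqref{lip} gives uniqueness.

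Positivity and Eq.~\eqref{ccr} imply $F(t,t)+iJ/2\ge0$. The derivation of Result~\ref{r:dr} now applies to this solution without change.

\begin{result}\label{r:closed}
For every Hamiltonian \eqref{H}, of either sign and any strength of the interaction, and every Gaussian initial state, the closed equations have a unique solution for all $t\ge0$. It conserves the total number, and $\Gamma$ is a positive semidefinite kernel. The dressed condition for this solution determines $\HH_a$ uniquely for all times, with $C(t)=F(t,t)$.
\end{result}

\section{Conclusion and summary}\label{s:con}

We have extended the renormalization scheme of Ref.~\cite{ONY} to inhomogeneous and time-dependent condensates with zero and unstable modes, and replaced its counting of equations by an exact solution. The on-shell condition identifies the time-dependent complete set with the exact response from the initial time. This gives the meaning of $\kappa$ and, for $m(0)=0$, an exact NG mode. It also shows that phase diffusion ends the solution at a finite time. The dressed condition is protected from this singularity by the uncertainty relation. It fixes all $6M^2+3M$ parameters for all times, both in the exact theory and in the second-order approximation.

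The dressed $n$ is the true occupation number. Beyond leading order it need not be the Bose function of a renormalized energy in equilibrium, which was the objection to the Chu--Umezawa condition in Ref.~\cite{NY13}. Result~\ref{r:mf} quantifies the difference between the two choices. The closed equations also require two-time functions, and we do not claim that $\HH_a$ generates a completely positive evolution.

Results~\ref{r:os} and \ref{r:break} concern the untruncated self-energy; a finite-order truncation need not become singular at the same time. Our constants depend on $M$, and the initial time is finite. The removal of the mode cutoff, correlated initial states, and the approach to equilibrium remain open.

\end{document}
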